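\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\io}{\int_{\Omega}}
\newcommand{\ib}{\int_{\partial\Omega}}
\newcommand{\dn}{\partial_{\mathbf n}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Steady states of an indefinite equation]{Steady states of an indefinite equation with a sublinear boundary condition: positivity, sharp bifurcation criteria and exact multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study an indefinite superlinear equation with an indefinite sublinear boundary condition and bounded measurable coefficients. Every nontrivial non-negative solution is shown to be positive up to the boundary. For large diffusion we classify the solutions below the blow-up scale and prove that all the others are unstable. This gives necessary and sufficient conditions for bifurcation from zero and for uniform blow-up. The second condition characterizes bifurcation from infinity for all coefficients precisely when the exponent is below Serrin's. The known lower bound of four solutions is attained, but no upper bound holds in general.
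\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\Om\subset\R^N$, $N\ge2$, be a smooth bounded domain with outward unit normal $\mathbf n$. We consider
$$
\begin{cases}
-\Delta u=\lambda\,(m(x)u+a(x)u^{p-1})&\text{in }\Om,\\
\dn u=\lambda\, b(x)u^{q-1}&\text{on }\partial\Om,
\end{cases}\leqno{(P_\lambda)}
$$
where:
\begin{itemize}
\item $1<q<2<p<2^*$;
\item $m,a\in L^\infty(\Om)$ and $b\in L^\infty(\partial\Om)$, with $a\not\equiv0$ and $b\not\equiv0$;
\item $\lambda>0$, unless stated otherwise. Negative $\lambda$ is covered by changing the signs of $m,a,b$.
\end{itemize}
Here $2^*=\frac{2N}{N-2}$. We also set $2_*=\frac{2(N-1)}{N-2}$; both numbers are infinite if $N=2$. A \emph{solution} always means a nontrivial non-negative weak solution in $H^1(\Om)$. Solutions are H\"older continuous on $\Ob$, see \cite{RQU,R}. They are the equilibria of a population with diffusion rate $1/\lambda$ and a nonlinear flux across the boundary.

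Ramos Quoirin and Umezu \cite{RQU} studied $(P_\lambda)$ for $m^+\not\equiv0$. Their main result \cite[Theorem 1.3]{RQU} gives two sufficient conditions. If $b^+\not\equiv0$ and $\ib b<0$, there is a solution tending to zero as $\lambda\to0^+$. After rescaling, it converges along a sequence to a solution of
\begin{equation}\label{w0}
\Delta w=0\ \text{ in }\Om,\qquad \dn w=b\,w^{q-1}\ \text{ on }\partial\Om .
\end{equation}
If $a^+\not\equiv0$ and $\io a<0$, there is a solution that blows up uniformly. For smoother coefficients and under further sign conditions, they find at least four solutions. They leave undecided whether these conditions are necessary, whether the small solution is unique, and whether solutions can vanish on $\partial\Om$. Their stability result for the small solution is conditional on the last point \cite[Remark 1.7]{RQU}.

Later work treats the case $m\equiv0$, $a\equiv1$ with smooth $b$ \cite{RQU3}, and an analogue with the sublinear term inside $\Om$ \cite{RQU2}. In the latter situation dead cores may occur \cite{BPT}, and positivity needs extra hypotheses \cite{KRQU}. For the sublinear boundary condition, positivity on $\Ob$ is stated as unknown in \cite{U} even for constant coefficients. It is known there when the first Dirichlet eigenvalue is below the growth rate.

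We answer these questions with no regularity assumption on the coefficients. The following notation is used throughout.
\begin{itemize}
\item $M=\io m$, $A=\io a$, $B=\ib b$, and $\bar u$ is the mean of $u$ over $\Om$.
\item $\|\cdot\|$ and $\|\cdot\|_r$ are the norms of $H^1(\Om)$ and $L^r$. We set $X=H^1(\Om)\cap C^\theta(\Ob)$ for a small fixed $\theta>0$. Maxima and minima are taken over $\Ob$.
\item $u_\lambda\sim t_\lambda$ means $u_\lambda/t_\lambda\to1$ in $X$ as $\lambda\to0^+$.
\item $(r_1,\dots,r_k)\prec0$ means that some entry is nonzero and the first nonzero entry is negative.
\item $G(f,g)$ is the function $v\in H^1(\Om)$ with $\bar v=0$ and
$$\io\nabla v\nabla\phi=\io f(\phi-\bar\phi)+\ib g(\phi-\bar\phi)\quad\text{for all }\phi\in H^1(\Om).$$
\item $v_m=G(m,0)$, $v_a=G(a,0)$, $v_b=G(0,b)$, $\alpha=(p-1)\|\nabla v_a\|_2^2$ and $\beta=(q-1)\|\nabla v_b\|_2^2$. Note that $\beta>0$, and that $\alpha>0$ if $A=0$.
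\end{itemize}
For a solution $u>0$ on $\Ob$, let $\gamma_1$ be the minimum of
$$
\mathcal Q_u(\phi)=\io|\nabla\phi|^2-\lambda\io\big(m+(p-1)au^{p-2}\big)\phi^2-\lambda(q-1)\ib bu^{q-2}\phi^2
$$
subject to $\io\phi^2+\ib\phi^2=1$. We call $u$ \emph{stable} if $\gamma_1>0$ and \emph{unstable} if $\gamma_1<0$, and similarly for \eqref{w0}. \emph{Bifurcation from zero} (\emph{from infinity}) means that there are $\lambda_n\to0^+$ and solutions $u_n$ of $(P_{\lambda_n})$ with $\max u_n\to0$ (respectively $\max u_n\to\infty$). The relevant conditions are
$$b^+\not\equiv0\quad\text{and}\quad(B,M,A)\prec0,\leqno{(H_0)}$$
$$a^+\not\equiv0\quad\text{and}\quad(A,M,B)\prec0.\leqno{(H_\infty)}$$

\begin{thm}\label{tpos}
For any $\lambda\in\R$, every solution of $(P_\lambda)$ is positive on $\Ob$. Problem \eqref{w0} has a solution if and only if $b^+\not\equiv0$ and $B<0$. This solution $w_0$ is unique, positive on $\Ob$, and stable.
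\end{thm}

\begin{thm}\label{tzero}
Bifurcation from zero occurs if and only if $(H_0)$ holds. In that case there is $\tau>0$ such that, for small $\lambda$, exactly one solution $u_{0,\lambda}$ satisfies $\max u\le\tau$. It is stable, and:
\begin{enumerate}
\item $\lambda^{-\frac1{2-q}}u_{0,\lambda}=w_0+O(\lambda)$ in $X$ if $B<0$;
\item $u_{0,\lambda}\sim(\beta\lambda/|M|)^{\frac1{4-2q}}$ if $B=0>M$;
\item $u_{0,\lambda}\sim(\beta\lambda/|A|)^{\frac1{p+2-2q}}$ if $B=M=0>A$.
\end{enumerate}
\end{thm}

\begin{thm}\label{tinf}\strut
\begin{enumerate}
\item There are $\lambda_n\to0^+$ and solutions $u_n$ with $\min u_n\to\infty$ if and only if $(H_\infty)$ holds.
\item If $p<2_*$ and $\lambda_n\to0^+$, then $\max u_n\to\infty$ implies $\min u_n\to\infty$. Hence bifurcation from infinity occurs if and only if $(H_\infty)$ holds.
\item Assertion (2) fails for every $p\in[2_*,2^*)$, $N\ge3$. On the unit ball there are coefficients with $A>0$, and solutions with $\lambda_n\to0^+$, $\lambda_n(\max u_n)^{p-2}\to\infty$ and $\min u_n\to0$.
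\end{enumerate}
\end{thm}

To count the solutions we introduce, for $t>0$,
\begin{align*}
\Phi_1(t)&=Bt^{q-2}+M+At^{p-2},\\
\Phi_2(t)&=\io\nabla\big(t^{q-2}v_b+v_m+t^{p-2}v_a\big)\nabla\big((q-1)t^{q-2}v_b+v_m+(p-1)t^{p-2}v_a\big).
\end{align*}
Let $\Phi=\Phi_1$, unless $A=M=B=0$, in which case let $\Phi=\Phi_2$. Then $\Phi$ is a nonzero finite sum of powers of $t$, so it has finitely many positive zeros, each of finite multiplicity.

\begin{thm}\label{tclass}
Fix a sufficiently small $\delta>0$, and call a solution \emph{large} if $\lambda(\max u)^{p-2}>\delta$. For small $\lambda$, the solutions that are not large are exactly the following.
\begin{enumerate}
\item The solution $u_{0,\lambda}$, if $(H_0)$ holds.
\item For each positive zero $c$ of $\Phi$, of multiplicity $k$, at most $k$ solutions, which tend to $c$ in $X$. If $k=1$ there is exactly one, stable if $\Phi'(c)<0$ and unstable if $\Phi'(c)>0$. If $k=2$ and $\Phi=\Phi_1$, there are two (one stable, one unstable) when $\Phi_1''(c)\Phi_2(c)<0$, and none when $\Phi_1''(c)\Phi_2(c)>0$.
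\item One unstable solution $u_{\infty,\lambda}$, if $A=0$ and $(H_\infty)$ holds. It satisfies
$$u_{\infty,\lambda}\sim\Big(\frac{|M|}{\alpha\lambda}\Big)^{\frac1{2p-4}}\text{ if }M<0,\qquad u_{\infty,\lambda}\sim\Big(\frac{|B|}{\alpha\lambda}\Big)^{\frac1{2p-2-q}}\text{ if }M=0.$$
\end{enumerate}
For small $\lambda$, all large solutions are unstable. There is at least one if $a^+\not\equiv0$ and $A<0$. There is none if $a\le0$, or if $A\ge0$ and $p<2_*$.
\end{thm}

The multiplicity results of \cite{RQU} concern the case
\begin{equation}\label{hyp}
M>0>A,\qquad B<0,\qquad a^+\not\equiv0,\qquad b^+\not\equiv0.
\end{equation}
Put $\tilde K=\max_{t>0}(Mt^{2-q}+At^{p-q})$. Then $\Phi$ has two simple zeros $c_1<c_2$ if $B>-\tilde K$, and no zero if $B<-\tilde K$. Theorem \ref{tclass}, applied to $\pm(m,a,b)$, gives the following.

\begin{cor}\label{cor}
Assume \eqref{hyp}, and let $|\lambda|$ be small.
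\begin{enumerate}
\item If $B>-\tilde K$ and $\lambda>0$, exactly three solutions are not large. They tend to $0$, $c_1$ and $c_2$. The first and the last are the only stable solutions, and there is at least one large solution.
\item If $B<-\tilde K$ and $\lambda>0$, then $u_{0,\lambda}$ is the only solution that is not large, and the only stable one.
\item If $p<2_*$ and $\lambda<0$, there are exactly two solutions when $B>-\tilde K$, and none when $B<-\tilde K$.
\end{enumerate}
\end{cor}

The diagram in \cite[Figure 1]{RQU} shows four solutions for small $\lambda>0$. The next result says that four is the optimal lower bound, and that it is not the exact number in general.

\begin{thm}\label{tfour}\strut
\begin{enumerate}
\item Let $p<2_*$, $M>0>B$ and $b^+\not\equiv0$. Let $a=a_0-\sigma$, where $a_0\not\equiv0$ and $\io a_0=0$. For each sufficiently small constant $\sigma>0$, $(P_\lambda)$ has exactly four solutions for all small $\lambda>0$.
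\item For any $N,p,q$ there are an annulus and smooth coefficients, satisfying \eqref{hyp} and $B>-\tilde K$, such that $(P_\lambda)$ has infinitely many solutions for every small $\lambda>0$.
\end{enumerate}
\end{thm}

Positivity also allows the small branch to be continued globally. Let $\Sigma\subset\R\times C(\Ob)$ consist of the solutions $(\lambda,u)$ with $\lambda\ne0$ and of the points $(0,c)$ with $c>0$, $\Phi_1(c)=0$.

\begin{thm}\label{tglob}
If $(H_0)$ holds and $b$ changes sign, the connected component of $\Sigma$ containing the branch $(\lambda,u_{0,\lambda})$ is unbounded.
\end{thm}

\begin{rem}
Theorems \ref{tzero}--\ref{tfour} concern small $|\lambda|$. We do not enlarge the explicit existence intervals of \cite{RQU}, nor do we determine the turning points in the global diagrams suggested there. At a multiple zero of $\Phi$ not covered by the sign test in Theorem \ref{tclass}(2), we obtain only an upper bound.
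\end{rem}

\begin{rem}
Several tools are borrowed. The Lyapunov--Schmidt reduction, the use of Picone's identity and the variational construction of one large solution come from \cite{RQU}. The substitution $w^{2-q}$ and the test functions $u^{1-q}$, $u^{1-p}$ are familiar from \cite{BPT,BCN}. The number $2_*-1=\frac N{N-2}$ is Serrin's exponent \cite{S}; see \cite{BGV} for its role in Harnack inequalities with a constant coefficient. The example in Theorem \ref{tinf}(3) rests on the removability phenomenon of Brezis and V\'eron \cite{BV}, and that in Theorem \ref{tfour}(2) on Coffman's symmetry breaking \cite{C}. Theorem \ref{tglob} uses the degree argument of Rabinowitz \cite{Ra}.
\end{rem}

Section \ref{s2} contains a maximum principle up to the boundary. Sections \ref{s3}, \ref{s4} and \ref{s5} treat small, nearly constant and large solutions, respectively. The theorems are proved in Section \ref{s6}, except for the two examples, which are given in the appendices.

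\section{Preliminaries}\label{s2}

We use two standard linear facts.

(L1) Let $\mathcal R(f,g)$ be the weak solution of $-\Delta v+v=f$, $\dn v=g$. It is non-negative if $f,g\ge0$. For $s>N/2$, its $H^1$ norm and one of its H\"older norms are bounded by $C(\|f\|_s+\|g\|_\infty)$, see \cite{Ni}. The same bound holds for $G$. Consequently $\mathcal R$ and $G$ map $L^\infty(\Om)\times L^\infty(\partial\Om)$ compactly into $X$.

(L2) If $K>0$ and $0\le Z\in H^1(\Om)\cap C(\Ob)$ satisfies $-\Delta Z+KZ\ge0$, $\dn Z\ge0$ weakly, then $\io Z\le C\min Z$. Indeed, $Z\ge(-\Delta+K+1)^{-1}Z$. The Neumann Green function of this operator is bounded below by a positive constant, since the Neumann heat kernel tends uniformly to $1/|\Om|$ for large times.

\begin{lem}\label{lmp}
Let $K,\nu>0$, and let $u\in H^1(\Om)\cap C(\Ob)$, $u\ge0$, $u\not\equiv0$, satisfy
$$\io(\nabla u\nabla\phi+Ku\phi)+K\ib u^\nu\phi\ge0\quad\text{for all }0\le\phi\in H^1(\Om).$$
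Then $u>0$ on $\Ob$.
\end{lem}

\begin{proof}
By \cite[Theorem 8.18]{GT}, $u>0$ in $\Om$. Fix a closed ball $D\subset\Om$ and let $\kappa=\min_Du>0$. Let $h_1,h_2$ solve $-\Delta h+Kh=0$ in $\Om\setminus D$, with $(h_1,h_2)=(1,0)$ on $\partial D$ and $(h_1,h_2)=(0,1)$ on $\partial\Om$. These functions are smooth, and Hopf's lemma gives $\dn h_1\le-c<0$ on $\partial\Om$. For small $\eta>0$, the function $h=\kappa h_1+\eta h_2$ therefore satisfies
$$\dn h+Kh^\nu\le-c\kappa+C\eta+K\eta^\nu<0\quad\text{on }\partial\Om.$$
Take $\phi=(h-u)^+$, extended by zero in $D$, and subtract the inequalities for $h$ and $u$. This gives
$$\io(|\nabla\phi|^2+K\phi^2)+K\ib(h^\nu-u^\nu)\phi\le0 .$$
The last integrand is non-negative, so $\phi=0$. Hence $u\ge\eta$ on $\partial\Om$.
\end{proof}

Solutions are bounded, so the lemma applies with $\nu=q-1$. \emph{Thus all solutions of $(P_\lambda)$ and of \eqref{w0} are positive on $\Ob$}, and their negative powers are admissible test functions.

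The substitution $w=\lambda^{\frac1{p-2}}u$ turns $(P_\lambda)$ into
$$-\Delta w=\lambda mw+aw^{p-1}\ \text{ in }\Om,\qquad\dn w=\eps bw^{q-1}\ \text{ on }\partial\Om,\leqno{(S_\lambda)}$$
where $\eps=\lambda^{\frac{p-q}{p-2}}$.

\begin{lem}\label{lboot}
Let $\lambda_n\to0^+$ and let $w_n$ solve $(S_{\lambda_n})$, where $a$ may vary in a bounded subset of $L^\infty(\Om)$. Let $\ell=p$, or let $\ell=p-1$ and $p<2_*$. If $\|w_n\|_\ell$ is bounded, then $(w_n)$ is precompact in $X$. In particular, $\|w_n\|_\ell\to0$ implies $\max w_n\to0$.
\end{lem}

\begin{proof}
In both cases $\ell/(p-2)>N/2$. Choose $s<\ell/(p-2)$ with $s>N/2$ and $(p-1)s>\ell$. By (L1), $L=\max w_n$ satisfies
$$L\le C\big(1+\|w_n^{p-1}\|_s+L^{q-1}\big)\le C\big(1+L^{p-1-\ell/s}+L^{q-1}\big).$$
Both exponents are less than $1$. So $L$ is bounded, and (L1) gives compactness.
\end{proof}

\section{Small solutions}\label{s3}

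\begin{prop}\label{plim}
The assertions of Theorem \ref{tpos} on \eqref{w0} hold.
\end{prop}

\begin{proof}
A solution $w$ is nonconstant, because $b\not\equiv0$. Testing with $w$ and with $w^{1-q}$ gives $\ib bw^q>0$ and $B=-(q-1)\io w^{-q}|\nabla w|^2<0$. So the conditions are necessary.

If they hold, the weakly lower semicontinuous functional $\frac12\io|\nabla w|^2-\frac1q\ib b|w|^q$ takes negative values. It is also coercive. Otherwise it is bounded above along a sequence with $\|w_n\|\to\infty$. Then $w_n/\|w_n\|$ subconverges to a nonzero constant, and $B<0$ forces the functional to tend to $+\infty$. A non-negative minimizer is a solution.

Let $w_1,w_2$ be solutions and suppose $k=\max(w_1^{2-q}-w_2^{2-q})>0$. The function $h(s)=(s^{2-q}+k)^{1/(2-q)}$ satisfies $h'(s)s^{q-1}=h(s)^{q-1}$ and $h''<0$. For $W=h(w_2)$ and bounded $\phi\in H^1(\Om)$, testing with $h'(w_2)\phi$ gives
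\begin{equation}\label{sweep}
\io\nabla W\nabla\phi=\ib bW^{q-1}\phi-\io h''(w_2)|\nabla w_2|^2\phi .
\end{equation}
The difference $W-w_1$ is non-negative and vanishes somewhere. Since $w_1$ is bounded away from zero, this difference satisfies the inequality of Lemma \ref{lmp} with $\nu=1$. Hence $W\equiv w_1$. Now \eqref{sweep} gives $\nabla w_2=0$, a contradiction. So $w_1\le w_2$, and uniqueness follows by symmetry.

Finally, let $\mathcal Q_0(\phi)=\io|\nabla\phi|^2-(q-1)\ib bw_0^{q-2}\phi^2$. For smooth $\phi$, testing with $\phi^2/w_0$ yields
$$\mathcal Q_0(\phi)=(2-q)\io|\nabla\phi|^2+(q-1)\io w_0^2|\nabla(\phi/w_0)|^2 .$$
Thus $\mathcal Q_0(1)>0$ and, by density, $\mathcal Q_0(\phi)\ge(2-q)\|\nabla\phi\|_2^2$ on $H^1(\Om)$. So $\mathcal Q_0(\phi)>0$ for $\phi\ne0$, and $w_0$ is stable.
\end{proof}

\begin{lem}\label{llow}
Let $w\in X$ be positive on $\Ob$ and solve $-\Delta w=Vw$, $\dn w=gw^{q-1}$, with $V,g$ bounded. If $0\le\phi\in C^2(\Ob)$, then
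$$\ib g\phi\le C_\phi(1+\|V\|_\infty)(\max w)^{2-q}.$$
\end{lem}

\begin{proof}
Testing with $\phi w^{1-q}$ gives
$$\ib g\phi\le\frac1{2-q}\io\nabla(w^{2-q})\nabla\phi-\io Vw^{2-q}\phi.$$
Integrate the first term on the right by parts.
\end{proof}

\begin{prop}\label{psmall}
Fix $R>0$ and let $\lambda$ be small. If $b^+\not\equiv0$ and $B<0$, there is a stable solution $u_{0,\lambda}$ as in Theorem \ref{tzero}(1), and no other solution satisfies $\max u\le R\lambda^{1/(2-q)}$. In all other cases, no solution satisfies this bound.
\end{prop}

\begin{proof}
The function $w=\lambda^{-1/(2-q)}u$ solves
$$-\Delta w=Vw,\qquad\dn w=bw^{q-1},\qquad V=\lambda m+\lambda^{\frac{p-q}{2-q}}aw^{p-2}.$$
Suppose that $w_n\le R$ are such solutions with $\lambda_n\to0$, so that $\|V_n\|_\infty\to0$. If $b\le0$, then
$$\io|\nabla w_n|^2+R^{q-2}\ib|b|w_n^2\le\|V_n\|_\infty\io w_n^2 .$$
This is impossible, as the left side is at least $c\|w_n\|^2$. So $b^+\not\equiv0$, and there is a smooth $\phi\ge0$ with $\ib b\phi>0$. By Lemma \ref{llow}, $\max w_n$ stays away from zero. By (L1), every subsequence has a further subsequence converging in $X$ to a solution of \eqref{w0}. Hence $B<0$ and $w_n\to w_0$.

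Now assume $b^+\not\equiv0$ and $B<0$. Since $w_0>0$ on $\Ob$, the map
$$(\sigma_1,\sigma_2,w)\mapsto w-\mathcal R(w+\sigma_1mw+\sigma_2aw^{p-1},\,bw^{q-1})$$
is smooth near $(0,0,w_0)$ in $\R^2\times X$. Its $w$-derivative there is a compact perturbation of the identity, and it is injective because $\mathcal Q_0$ is positive. Apply the implicit function theorem with $(\sigma_1,\sigma_2)=(\lambda,\lambda^{(p-q)/(2-q)})=O(\lambda)$. It gives a unique solution near $w_0$, equal to $w_0+O(\lambda)$. The coefficients of $\mathcal Q_u$ converge uniformly to those of $\mathcal Q_0$, so this solution is stable.
\end{proof}

\section{Nearly constant solutions}\label{s4}

For $\xi\in\R^3$ and $\|v\|_\infty\le\frac12$, set
$$f_\xi(v)=\xi_2m(1+v)+\xi_3a(1+v)^{p-1},\qquad g_\xi(v)=\xi_1b(1+v)^{q-1}.$$
If $\rho$ is small and $\xi\in[-\rho,\rho]^3$, then $v\mapsto G(f_\xi(v),g_\xi(v))$ is a contraction of the ball $\|v\|_\infty\le\frac12$ of $C(\Ob)$. Its fixed point $v(\xi)\in X$ is smooth in $\xi$, and
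$$v(\xi)=\xi_1v_b+\xi_2v_m+\xi_3v_a+O(|\xi|^2).$$
Hence the smooth function $\mu(\xi)=\io f_\xi(v(\xi))+\ib g_\xi(v(\xi))$ satisfies
\begin{equation}\label{mu}
\mu(\xi)=B\xi_1+M\xi_2+A\xi_3+Q(\xi)+O(|\xi|^3),
\end{equation}
where
$$Q(\xi)=\io\nabla(\xi_1v_b+\xi_2v_m+\xi_3v_a)\nabla\big((q-1)\xi_1v_b+\xi_2v_m+(p-1)\xi_3v_a\big).$$
For $t>0$ put $\xi(t)=\lambda(t^{q-2},1,t^{p-2})$. On the interval $I_\lambda=\{t>0:\xi(t)\in[0,\rho]^3\}$ define
$$F_\lambda(t)=\mu(\xi(t)),\qquad U_\lambda(t)=t\big(1+v(\xi(t))\big).$$

\begin{lem}\label{lred}
Let $\rho$ be small.
\begin{enumerate}
\item $U_\lambda(t)$ solves $(P_\lambda)$ if and only if $F_\lambda(t)=0$. In that case $\gamma_1$ has the sign of $-F_\lambda'(t)$.
\item There is $\delta>0$ with the following property. If $u$ is a solution and $L=\max u$ satisfies $\lambda L^{q-2}\le\delta$ and $\lambda L^{p-2}\le\delta$, then $\bar u\in I_\lambda$ and $u=U_\lambda(\bar u)$.
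\end{enumerate}
\end{lem}

\begin{proof}
(1) By the definition of $G$, the function $U=U_\lambda(t)$ satisfies
$$\io\nabla U\nabla\phi-\lambda\io(mU+aU^{p-1})\phi-\lambda\ib bU^{q-1}\phi=-tF_\lambda(t)\bar\phi .$$
This proves the first claim. Differentiate in $t$ at a zero of $F_\lambda$, and take for $\phi$ a non-negative first eigenfunction of $\mathcal Q_U$. With $\psi=U_\lambda'(t)=1+O(\rho)>0$, we obtain
$$\gamma_1\Big(\io\psi\phi+\ib\psi\phi\Big)=-tF_\lambda'(t)\bar\phi.$$

(2) The hypotheses imply $\lambda\le\delta$. Since $u-\bar u=\lambda G(mu+au^{p-1},bu^{q-1})$, we have $\|u-\bar u\|_\infty\le C\delta L$. For small $\delta$ it follows that $\bar u\in I_\lambda$ and that $v=u/\bar u-1$ satisfies $\|v\|_\infty\le\frac12$. Thus $v$ is the fixed point $v(\xi(\bar u))$.
\end{proof}

\begin{prop}\label{pends}
Fix sufficiently small $\rho,\tau>0$, and let $\lambda$ be small.
\begin{enumerate}
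\item $F_\lambda$ has a zero in $I_\lambda\cap(0,\tau]$ if and only if $B=0$ and $(M,A)\prec0$. This zero $t$ is unique, $F_\lambda'(t)<0$, and $U_\lambda(t)$ behaves as in Theorem \ref{tzero}(2),(3).
\item $F_\lambda$ has a zero in $I_\lambda\cap[1/\tau,\infty)$ if and only if $A=0$ and $(M,B)\prec0$. This zero $t$ is unique, $F_\lambda'(t)>0$, and $U_\lambda(t)$ behaves as in Theorem \ref{tclass}(3).
\end{enumerate}
\end{prop}

\begin{proof}
(1) For $t\le\tau$ we have $\xi_3\le\xi_2=t^{2-q}\xi_1$. Let $\omega$ denote any quantity bounded by $C(\xi_1+t^{2-q})$; it is as small as we wish when $\rho$ and $\tau$ are small. If $B\neq0$, then $F_\lambda=(B+\omega)\xi_1\ne0$. If $B=0$, then \eqref{mu} and the corresponding expansion of $\nabla\mu$ give
\begin{align*}
F_\lambda(t)&=\lambda(M+At^{p-2})+(\beta+\omega)\xi_1^2,\\
tF_\lambda'(t)&=(p-2)A\lambda t^{p-2}-\big(2(2-q)\beta+\omega\big)\xi_1^2 .
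\end{align*}
Unless $(M,A)\prec0$, the first line is positive.

Suppose $(M,A)\prec0$. For small $\lambda$, $F_\lambda$ is positive at the left end of $I_\lambda$, where $\xi_1=\rho$, and negative at $\tau$. So there is a zero. At every zero, $F_\lambda'<0$. This is clear if $A\le0$. If $A>0$, then $M<0$, so $\lambda\le C\xi_1^2$ at a zero, and the first term of $tF_\lambda'$ is at most $C\tau^{p-2}\xi_1^2$. The zero is therefore unique. It satisfies
$$-(M+At^{p-2})=(\beta+\omega)\lambda t^{2q-4}.$$
Hence $t\to0$ and $\xi_1^2=O(\lambda)$ as $\lambda\to0$. So $\omega\to0$ and $v(\xi(t))\to0$, and the asymptotic formulas follow.

(2) For $t\ge1/\tau$ we have $\xi_1\le\xi_2=t^{2-p}\xi_3$, and we take $\omega=O(\xi_3+t^{2-p})$. If $A\ne0$, then $F_\lambda=(A+\omega)\xi_3\neq0$. If $A=0$, then
\begin{align*}
F_\lambda(t)&=\lambda(M+Bt^{q-2})+(\alpha+\omega)\xi_3^2,\\
tF_\lambda'(t)&=-(2-q)B\lambda t^{q-2}+\big(2(p-2)\alpha+\omega\big)\xi_3^2 .
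\end{align*}
The argument of (1) now applies with $\xi_3$ in place of $\xi_1$. The zero satisfies $-(M+Bt^{q-2})=(\alpha+\omega)\lambda t^{2p-4}$.
\end{proof}

\section{Large solutions}\label{s5}

Set $E(w)=\io(|\nabla w|^2-\lambda mw^2)$. The energy of $(S_\lambda)$ is
$$J(w)=\frac12E(w)-\frac1p\io a|w|^p-\frac\eps q\ib b|w|^q .$$

\subsection{Existence and instability}
The next result is essentially \cite[Theorem 1.3(2)]{RQU}. We include a proof because we allow any $m$ and need the minimax characterization.

\begin{prop}\label{pex}
Let $a^+\not\equiv0$, $A<0$, and let $\lambda$ be small. On the cone $\{\io a|w|^p>0\}$, the functional $\Gamma(w)=\max_{t\ge0}J(tw)$ attains its minimum at a solution $w_\lambda$ of $(S_\lambda)$, and $t=1$ is the only maximizer of $J(tw_\lambda)$. Along a subsequence of any $\lambda_n\to0^+$, $w_{\lambda_n}$ converges in $X$ to a solution, positive on $\Ob$, of
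\begin{equation}\label{winf}
-\Delta w=aw^{p-1}\ \text{ in }\Om,\qquad\dn w=0\ \text{ on }\partial\Om .
\end{equation}
\end{prop}

\begin{proof}
The set $\mathcal S=\{\io a|w|^p=1\}$ is nonempty and weakly closed, and $\|w\|\ge c$ on it. Also $\|\nabla w\|_2\ge c\|w\|$ on $\mathcal S$. Otherwise a normalized sequence would converge to a nonzero constant, giving $A\ge0$. Hence, for a fixed small $t_0>0$ and all small $\lambda$,
$$\Gamma(w)\ge J(t_0w)\ge c\|w\|^2\ge c'>0\quad\text{on }\mathcal S.$$
Being a supremum of weakly lower semicontinuous functions, $\Gamma$ has a minimizer $w\ge0$ on $\mathcal S$. By homogeneity, $w$ is a minimizer on the whole cone.

For each $z$ in the cone, $t^{1-q}\frac d{dt}J(tz)$ first increases and then decreases. So $J(tz)$ has a unique maximizer $t(z)>0$, which is therefore continuous in $z$. For $\phi\in H^1(\Om)$ and $t_s=t(w+s\phi)$,
$$0\le\Gamma(w+s\phi)-\Gamma(w)\le J(t_s(w+s\phi))-J(t_sw).$$
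Dividing by $s$ and letting $s\to0^\pm$ shows that $w_\lambda=t(w)w$ is a critical point of $J$.

Comparison with a fixed element of $\mathcal S$ bounds $\Gamma(w)$, and hence $\|w\|$, uniformly in $\lambda$. The inequality $J(w_\lambda)\ge c'$ then bounds $t(w)$. By Lemma \ref{lboot}, $w_{\lambda_n}$ subconverges in $X$. The limit is nonzero because $J(w_\lambda)\ge c'$, and positive by Lemma \ref{lmp}.
\end{proof}

\begin{prop}\label{punst}
Fix $\delta>0$. For small $\lambda$ every large solution is unstable, and there is no large solution if $a\le0$.
\end{prop}

\begin{proof}
Otherwise there are $\lambda_n\to0$ and solutions $w_n$ of $(S_{\lambda_n})$ with $\max w_n\ge c$, such that $\gamma_1\ge0$ or $a\le0$. We have $E(w_n)=\io aw_n^p+\eps_n\ib bw_n^q$. If $\gamma_1\ge0$, the inequality $\mathcal Q_{u_n}(w_n)\ge0$ becomes
$$(p-2)E(w_n)\le(p-q)\eps_n\ib bw_n^q.$$
In either case, therefore,
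$$\|\nabla w_n\|_2^2\le C\lambda_n\|w_n\|^2+C\eps_n\|w_n\|^q .$$
By Lemma \ref{lboot}, $\|w_n\|\ge c$. So $z_n=w_n/\|w_n\|$ subconverges in $H^1(\Om)$ to a positive constant. For $\phi\in C_c^\infty(\Om)$,
$$\io az_n^{p-1}\phi=\|w_n\|^{2-p}\io(\nabla z_n\nabla\phi-\lambda_nmz_n\phi)\to0 .$$
Thus $a\equiv0$, a contradiction.
\end{proof}

\subsection{A Harnack property below Serrin's exponent}

\begin{prop}\label{phar}
Let $p<2_*$ and $\lambda_n\to0^+$. Let $w_n$ solve $(S_{\lambda_n})$, where $a$ may vary in a bounded subset of $L^\infty(\Om)$. If $\min w_n\to0$, then $\max w_n\to0$.
\end{prop}

\begin{proof}
We omit the index $n$, and put $\omega=\min w+\eps$ and $T_k=\min\{w,k\}$. Let $\phi\in H^1(\Om)$ be bounded and non-negative. Test with $\phi\min\{1,(k-w)^+/\eta\}$ and let $\eta\to0^+$. This gives
\begin{equation}\label{kato}
\io\nabla T_k\nabla\phi\ge-K\io(T_k+T_k^{p-1})\phi-K\eps\ib T_k^{q-1}\phi,
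\end{equation}
with $K$ independent of $k$ and $n$.

Let $h\ge0$ solve $-\Delta h+2Kh=0$, $\dn h=K$. By \eqref{kato} with $k=1$, (L2) applies to $T_1+\eps h$. Therefore
\begin{equation}\label{T1}
\io T_1\le C\omega .
\end{equation}

Next let $s=\frac{p-1}{p-2}$ be the conjugate exponent of $p-1$. The hypothesis $p<2_*$ says exactly that $s>N/2$. If $f\ge0$ and $\|f\|_s\le1$, then $\psi=\mathcal R(f,1)$ satisfies $0\le\psi\le C_1$ by (L1). Take $\phi=C_1-\psi$ in \eqref{kato}, and use
$$\io\nabla T_k\nabla\psi=\io fT_k+\ib T_k-\io\psi T_k.$$
Taking the supremum over $f$, we find
$$\Theta(k):=\|T_k\|_{p-1}+\ib T_k\le C\Big(\io T_k+\io T_k^{p-1}+\eps\ib T_k^{q-1}\Big).$$
Now $T_k\le T_1+T_k^{p-1}$ and $T_k^{q-1}\le1+T_k$. For small $\eps$, \eqref{T1} then gives
$$\Theta(k)\le C_2\big(\omega+\Theta(k)^{p-1}\big)\quad\text{for all }k\ge0 .$$
For small $\omega$ this inequality excludes the value $\Theta(k)=2C_2\omega$. Since $\Theta$ is continuous and $\Theta(0)=0$, we get $\Theta(k)<2C_2\omega$ for all $k$. Thus $\|w_n\|_{p-1}\to0$, and Lemma \ref{lboot} finishes the proof.
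\end{proof}

\subsection{Necessary conditions}

\begin{prop}\label{pnec}
Let $\lambda_n\to0^+$.
\begin{enumerate}
\item If $u_n$ solves $(P_{\lambda_n})$ and $\min u_n\to\infty$, then $(A,M,B)\prec0$.
\item Let $p<2_*$ and $a_n\to a\not\equiv0$ in $L^\infty(\Om)$. Let $u_n$ solve $(P_{\lambda_n})$ with coefficient $a_n$, and suppose $\inf_n\lambda_n(\max u_n)^{p-2}>0$. Then $\inf_n\lambda_n(\min u_n)^{p-2}>0$ and $A<0$.
\end{enumerate}
\end{prop}

\begin{proof}
We again omit $n$. Put
$$y=u^{2-p},\qquad Y=\max y,\qquad\kappa=\frac{p-q}{p-2}>1,\qquad D=\frac1\lambda\io u^{-p}|\nabla u|^2 .$$
Then $\|\nabla y\|_2\le(p-2)\sqrt{\lambda YD}$. Testing with $\phi u^{1-p}$, where $\phi\in C^1(\Ob)$, gives
$$\io(a+my)\phi+\ib by^\kappa\phi=-\frac1{(p-2)\lambda}\io\nabla y\nabla\phi-\frac{p-1}\lambda\io\phi u^{-p}|\nabla u|^2 .$$
In particular, when $Y\le1$,
\begin{align}
(p-1)D&=-\io a-\io my-\ib by^\kappa,\label{id1}\\
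\Big|\io a\phi\Big|&\le C_\phi\big(Y+D+\sqrt{YD/\lambda}\,\big).\label{id2}
\end{align}

(1) Here $Y\to0$, so \eqref{id1} gives $A\le0$. Suppose $A=0$. Then $D=O(Y)\to0$. Choosing $\phi$ with $\io a\phi\ne0$ in \eqref{id2}, we get $\lambda\le CYD$. Hence $D>0$ and $\|\nabla y\|_2\le CYD=o(D)$. By the Poincar\'e and trace inequalities,
$$\io my=M\bar y+o(D),\qquad\ib by^\kappa=B\bar y^\kappa+o(D).$$
Now \eqref{id1} shows that $M\bar y+B\bar y^\kappa<0$ for large $n$. Since $\bar y\to0$, this implies $(M,B)\prec0$.

(2) The first claim follows from Proposition \ref{phar}, and it means $Y\le C\lambda$. If $A\ge0$, then \eqref{id1} for $a_n$ gives $D\to0$. Then \eqref{id2} gives $\io a\phi=0$ for all $\phi$, a contradiction.
\end{proof}

\section{Proofs of the main results}\label{s6}

Theorem \ref{tpos} follows from Lemma \ref{lmp} and Proposition \ref{plim}.

\begin{proof}[Proof of Theorems \ref{tzero} and \ref{tclass}]
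Choose $\rho,\tau$ as in Proposition \ref{pends}, with all positive zeros of $\Phi$ in $(2\tau,1/(2\tau))$. Then choose $\delta$ as in Lemma \ref{lred}. Let $u$ be a solution that is not large. If $\lambda(\max u)^{q-2}>\delta$, then Proposition \ref{psmall} applies with $R=\delta^{-1/(2-q)}$. Otherwise $u=U_\lambda(t)$ for a zero $t$ of $F_\lambda$.

The zeros outside $(\tau,1/\tau)$ are described by Proposition \ref{pends}. Note that $B=0$ implies $b^+\not\equiv0$, and $A=0$ implies $a^+\not\equiv0$. So Propositions \ref{psmall} and \ref{pends}(1) together produce one solution if $(H_0)$ holds, and none otherwise. Proposition \ref{pends}(2) produces $u_{\infty,\lambda}$.

On $[\tau,1/\tau]$, \eqref{mu} gives
$$F_\lambda=\lambda\Phi_1+\lambda^2\Phi_2+O(\lambda^3)\quad\text{in }C^k\text{ for every }k.$$
Hence the zeros of $F_\lambda$ in this interval tend to zeros of $\Phi$. By Rolle's theorem at most $k$ of them lie near a zero of multiplicity $k$, and exactly one lies near a simple zero. Near a double zero $c$ of $\Phi_1$, the function $F_\lambda/\lambda$ is strictly convex or strictly concave. It has one critical point $c+O(\lambda)$, with critical value $\lambda\Phi_2(c)+O(\lambda^2)$. This gives the count in Theorem \ref{tclass}(2). Stability follows in all cases from Lemma \ref{lred}(1).

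All the solutions found satisfy $\lambda(\max u)^{p-2}\to0$, so they are not large. Only $u_{0,\lambda}$ satisfies $\max u\le\tau$, which proves Theorem \ref{tzero}. The assertions on large solutions are contained in Propositions \ref{pex}, \ref{punst} and \ref{pnec}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{tinf}(1),(2)]
If $(H_\infty)$ holds, uniform blow-up is provided by Proposition \ref{pex} when $A<0$, and by $u_{\infty,\lambda}$ when $A=0$. Conversely, uniform blow-up implies $(A,M,B)\prec0$ by Proposition \ref{pnec}(1). It also implies $a^+\not\equiv0$, since for $a\le0$ all solutions stay bounded by Theorem \ref{tclass}.

Now let $p<2_*$ and $\max u_n\to\infty$. Along a subsequence of large solutions, $\min u_n\to\infty$ by Proposition \ref{pnec}(2). Along a subsequence of other solutions, $u_n=u_{\infty,\lambda_n}$ eventually, and the same conclusion holds.
\end{proof}

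\begin{proof}[Proof of Theorem \ref{tfour}(1)]
For small $\sigma>0$, \eqref{hyp} holds. Also $B>-\tilde K$, because $\tilde K\to\infty$ as $\sigma\to0$. By Corollary \ref{cor} it suffices to show that there is at most one large solution.

The reduction of Section \ref{s4} is uniform and smooth in $\sigma\in[0,1]$. Write $\mu(0,0,z)=z\,h(z,\sigma)$. By \eqref{mu}, $\partial_zh(0,0)=(p-1)\|\nabla v_{a_0}\|_2^2>0$. Choose $\rho$ so that $\partial_zh>0$ for $z\in[0,\rho]$ and small $\sigma$. Let $\delta_1$ be the corresponding constant in Lemma \ref{lred}(2). Since $\io a_0=0$, Proposition \ref{pnec}(2) gives $\sigma_1>0$ such that every solution satisfies $\lambda(\max u)^{p-2}\le\delta_1$ when $\sigma,\lambda<\sigma_1$.

Fix such a $\sigma$. For small $\lambda$, each large solution then equals some $U_\lambda(t)$. Here $z=\lambda t^{p-2}$ lies in an interval $[c,\rho]$, with $c>0$ independent of $\lambda$, and
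$$\mu\big(\eps z^{\frac{q-2}{p-2}},\lambda,z\big)=0 .$$
As $\lambda\to0$, the left side converges in $C^1[c,\rho]$ to $z\,h(z,\sigma)$. The limit has at most one zero, and such a zero is simple. So there is at most one large solution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tglob}]
Write $f=mu+au^{p-1}$ and $g=bu^{q-1}$. Then $\Sigma$ is the zero set, in $\R\times\{u\in C(\Ob):\min u>0\}$, of
$$\mathcal F(\lambda,u)=u-\bar u-\lambda G(f,g)-\io f-\ib g .$$
This is a smooth map of the form identity minus compact. Stability makes $u_{0,\lambda}$ a nondegenerate zero. By uniqueness, these solutions form a continuous arc that is open in $\Sigma$. Fix a small $\lambda_*>0$, put $P=(\lambda_*,u_{0,\lambda_*})$, and let $\Sigma'=\Sigma\setminus\{(\lambda,u_{0,\lambda}):0<\lambda<\lambda_*\}$.

Bounded sequences in $\Sigma'$ subconverge in $\Sigma'$. By (L1) and Theorem \ref{tpos}, we only need to exclude limits $(\lambda,0)$. For $\lambda\ne0$ this follows from Lemma \ref{llow}, since $b$ changes sign. For $\lambda=0$ it follows from Theorem \ref{tzero}, because $(H_0)$ fails for $-(m,a,b)$ and $\Phi_1$ has finitely many zeros.

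Suppose the component of $P$ in $\Sigma'$ is bounded. Then it is a compact component of a locally compact metric space, so it lies in a compact open subset $\mathcal K$ of $\Sigma'$. Let $i(\lambda)$ be the Leray--Schauder index of the slice of $\mathcal K$ at $\lambda$, as a set of zeros of $\mathcal F(\lambda,\cdot)$. Since $\mathcal K\setminus\{P\}$ is open in $\Sigma$, the function $i$ is locally constant for $\lambda\neq\lambda_*$. At $\lambda_*$ it jumps by $\pm1$, because near $P$ the set $\mathcal K$ is one half of a nondegenerate arc. But $i(\lambda)=0$ for large $|\lambda|$, a contradiction.
\end{proof}

\appendix

\section{Proof of Theorem \ref{tinf}(3)}

Let $\Om$ be the unit ball, $m\equiv0$ and $b\equiv-1$. We shall choose radii $1=r_1>r_2>\cdots$. Set $a=1$ on the shells $r_n/2<|x|<r_n$, and $a=-1$ elsewhere. Then $A\ge(1-2^{1-N})|\Om|>0$. For $n\ge2$ put $R_n=r_{n-1}/2$. We require $\ell_n:=\log(R_n/r_n)\ge1$.

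Let $a_n=a$ for $|x|<R_n$, and $a_n=0$ otherwise. Maximize $\int a_n|W|^p$ over radial functions in the unit ball of $D^{1,2}(\R^N)$. The supremum is positive, and it is attained because $p<2^*$. A multiple of a non-negative maximizer is a positive radial $C^1$ solution $W_n$ of $-\Delta W=a_nW^{p-1}$ in $\R^N$. For $|x|\ge R_n$ it equals $\eta_n|x|^{2-N}$, with $\eta_n>0$. We claim that
\begin{equation}\label{eta}
\eta_n^{p-2}\le C(N,p)/\ell_n .
\end{equation}

Write $W_n=r^{2-N}y(s)$, where $r=|x|$ and $s=\log(R_n/r)$. For $0<s<\ell_n$ we have $a_n=-1$, and so
$$y''+(N-2)y'=r^{N-(N-2)(p-1)}y^{p-1}\ge y^{p-1},$$
because $p\ge2_*$ and $r\le1$. Since $y(0)=\eta_n$ and $y'(0)=0$, it follows that $y\ge\eta_n$ on $[0,\ell_n]$. Fix $\chi\in C_c^\infty(0,1)$ with $0\le\chi\le1$ and $\chi\not\equiv0$. The function $\zeta(s)=\chi(s/\ell_n)^{2(p-1)/(p-2)}$ satisfies $|\zeta''|+|\zeta'|\le C\ell_n^{-1}\zeta^{1/(p-1)}$. Integration by parts and H\"older's inequality give
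$$H:=\frac1{\ell_n}\int_0^{\ell_n}y^{p-1}\zeta\le\frac C{\ell_n}H^{\frac1{p-1}} .$$
As $H\ge c\,\eta_n^{p-1}$, this proves \eqref{eta}.

Let $w_n=W_n$ for $r\le R_n$. Continue $w_n$ to $R_n\le r\le1$ as a radial solution of $-\Delta w=aw^{p-1}$. On this interval $w_n/\eta_n$ solves the same equation with coefficient $\eta_n^{p-2}a$, and it has the Cauchy data of $r^{2-N}$ at $R_n$. By continuous dependence there is $\beta_n\in(0,1/n)$, depending only on $R_n$, $n$, $N$ and $p$, with the following property. If $\eta_n\le\beta_n$, then the continuation exists and
$$\|w_n/\eta_n-r^{2-N}\|_{C^1[R_n,1]}\le1/n .$$
Given $r_{n-1}$, we choose $r_n$ so small that \eqref{eta} forces $\eta_n\le\beta_n$. This is legitimate because \eqref{eta} does not depend on the later radii.

Now set
$$\eps_n=-\frac{w_n'(1)}{w_n(1)^{q-1}}=(N-2+o(1))\,\eta_n^{2-q},\qquad\lambda_n=\eps_n^{\frac{p-2}{p-q}}.$$
Then $\lambda_n\to0^+$, and $w_n$ solves $(S_{\lambda_n})$ for large $n$. On $\partial\Om$, the solution $u_n=\eps_n^{-1/(p-q)}w_n$ of $(P_{\lambda_n})$ is $O(\eta_n^{(p-2)/(p-q)})$, which tends to zero. On the other hand, Hardy's inequality gives
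$$\int|\nabla W_n|^2\le\int_{|x|<r_n}W_n^p\le Cr_n^2(\max w_n)^{p-2}\int|\nabla W_n|^2 .$$
Hence $\lambda_n(\max u_n)^{p-2}=(\max w_n)^{p-2}\to\infty$. \qed

\section{Proof of Theorem \ref{tfour}(2)}

Let $a_0\in C^\infty[0,1]$ change sign, with $\int_0^1a_0<0$. Take $\Om=\{R<|x|<R+1\}$, $m\equiv1$ and $a(x)=a_0(|x|-R)$. For large $R$ we have $A<0$. We claim that for large $R$ every radial solution of \eqref{winf} satisfies
\begin{equation}\label{rad}
(p-2)\io aw^p=(p-2)\io|\nabla w|^2>\frac{N-1}{R^2}\io w^2 .
\end{equation}
Otherwise, along some $R_n\to\infty$, the profiles $W_n(s)=w_n(R_n+s)$, normalized in $L^2(0,1)$, satisfy $\|W_n'\|_{L^2}\to0$. They then converge uniformly to $1$. This contradicts $\int_0^1a_0W_n^p(1+s/R_n)^{N-1}\,ds>0$.

Fix such an $R$. Let $b=b_0$ on the inner sphere and $b=-b_0$ on the outer sphere, with $b_0>0$ so small that $B>-\tilde K$. Then \eqref{hyp} holds.

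Suppose that the solution $w=w_\lambda$ of Proposition \ref{pex} is radial along a sequence $\lambda\to0^+$. Put $e=x_1/|x|$ and $j(t,s)=J(tw(1+se))$. This function is smooth for $t>0$ and $|s|<1$, and even in $s$. Test $(S_\lambda)$ with $we^2$. The spherical means of $e^2$ and $|\nabla e|^2$ are $1/N$ and $(N-1)/(N|x|^2)$, so we obtain
$$N\,j_{ss}(1,0)=(N-1)\io\frac{w^2}{|x|^2}-(p-2)\io aw^p+(2-q)\eps\ib bw^q .$$
By Proposition \ref{pex} and \eqref{rad}, this is negative for some $\lambda$ in the sequence. The maximizer $t_s$ of $j(\cdot,s)$ tends to $1$ as $s\to0$. Hence, for small $s\ne0$,
$$\Gamma(w(1+se))=j(t_s,s)<j(t_s,0)\le\Gamma(w),$$
which contradicts minimality.

Thus $w_\lambda$ is nonradial for all small $\lambda$. Its orbit under $SO(N)$ is connected and is not a single point, so it is an infinite set of solutions. \qed

\begin{thebibliography}{99}

\bibitem{BPT} C. Bandle, M. A. Pozio and A. Tesei, Existence and uniqueness of solutions of nonlinear Neumann problems, Math. Z. {\bf 199} (1988), 257--278.

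\bibitem{BCN} H. Berestycki, I. Capuzzo-Dolcetta and L. Nirenberg, Variational methods for indefinite superlinear homogeneous elliptic problems, NoDEA {\bf 2} (1995), 553--572.

\bibitem{BGV} M. Bonforte, G. Grillo and J. L. V\'azquez, Quantitative local bounds for subcritical semilinear elliptic equations, arXiv:1201.5801.

\bibitem{BV} H. Brezis and L. V\'eron, Removable singularities for some nonlinear elliptic equations, Arch. Rational Mech. Anal. {\bf 75} (1980), 1--6.

\bibitem{C} C. V. Coffman, A non-linear boundary value problem with many positive solutions, J. Differential Equations {\bf 54} (1984), 429--437.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, Elliptic partial differential equations of second order, 2nd ed., Springer, Berlin, 1983.

\bibitem{KRQU} U. Kaufmann, H. Ramos Quoirin and K. Umezu, Positivity results for indefinite sublinear elliptic problems via a continuity argument, arXiv:1610.07872.

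\bibitem{Ni} R. Nittka, Regularity of solutions of linear second order elliptic and parabolic boundary value problems on Lipschitz domains, J. Differential Equations {\bf 251} (2011), 860--880.

\bibitem{Ra} P. H. Rabinowitz, Some global results for nonlinear eigenvalue problems, J. Funct. Anal. {\bf 7} (1971), 487--513.

\bibitem{RQU} H. Ramos Quoirin and K. Umezu, Positive steady states of an indefinite equation with a nonlinear boundary condition: existence, multiplicity, stability and asymptotic profiles, arXiv:1509.01753.

\bibitem{RQU2} H. Ramos Quoirin and K. Umezu, An indefinite concave-convex equation under a Neumann boundary condition I, arXiv:1603.04940.

\bibitem{RQU3} H. Ramos Quoirin and K. Umezu, An elliptic equation with an indefinite sublinear boundary condition, Adv. Nonlinear Anal. {\bf 8} (2019), 175--192.

\bibitem{R} J. D. Rossi, Elliptic problems with nonlinear boundary conditions and the Sobolev trace theorem, in: Stationary partial differential equations, Vol. II, Elsevier, Amsterdam, 2005, 311--406.

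\bibitem{S} J. Serrin, Local behavior of solutions of quasi-linear equations, Acta Math. {\bf 111} (1964), 247--302.

\bibitem{U} K. Umezu, Diffusive logistic equation with a non Lipschitz nonlinear boundary condition arising from coastal fishery harvesting: the resonant case, arXiv:2404.04574.

\end{thebibliography}
\end{document}
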